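# A short uniform proof of the classification of trees without a proper $\{a,b\}$-edge-weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pair of distinct real numbers $a,b$, Madarasi determined the trees that have no proper $\{a,b\}$-edge-weighting. His proof uses a different argument for each of three ranges of weights. We give one short, self-contained proof for all weights, without induction. One direction is the pigeonhole principle: a tree has more vertices than edges. The other follows from a single identity for weightings of prescribed parity. The proof also allows arbitrary preassigned vertex weights, and it gives one linear-time algorithm for all three ranges.

## 1. Introduction

An *$\{a,b\}$-edge-weighting* of a graph gives each edge the weight $a$ or $b$. It is *proper* if adjacent vertices have different sums of incident weights.

Throughout, $T=(V,E)$ is a finite tree with bipartition $X\cup Y$ and degree function $d$. Let $\mathcal C$ be the family of trees in which every degree is $1$ or $3$ and the subgraph induced by the vertices of degree $3$ has a perfect matching. The matching may be empty, so $K_2\in\mathcal C$. The *skeleton* $J$ of $T$ is the spanning forest formed by the edges whose deletion leaves two components of odd order.

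Suppose that $|X|$ and $|Y|$ are odd. Deleting an edge outside $J$ then leaves exactly one component with an odd number of vertices from each of $X$ and $Y$. Direct the edge toward that component. Let $\ell(v)$ be the number of edges outside $J$ directed away from $v$, and put $\lambda(v)=d_J(v)+2\ell(v)$.

**Theorem 1** (Madarasi [5, Theorem 1]). *Let $a,b$ be distinct real numbers.*

*(i) If $ab(a+b)\ne0$, then $T$ has no proper $\{a,b\}$-edge-weighting if and only if $T\cong K_2$.*

*(ii) If $a+b=0$, then $T$ has no proper $\{a,b\}$-edge-weighting if and only if $T\in\mathcal C$.*

*(iii) If $ab=0$, then $T$ has no proper $\{a,b\}$-edge-weighting if and only if $|X|$ and $|Y|$ are odd, every component of $J$ belongs to $\mathcal C$, and $\lambda$ is constant on every component of $J$.*

### Previous work

Khatirinejad, Naserasr, Newman, Seamone and Stevens [3] proved (i) for weights of the same sign, and their results also cover irrational ratios. Recursive descriptions of the exceptional trees were given by Lyngsie [4] for $\{0,1\}$ and by Bensmail, Mc Inerney and Lyngsie [1] for $\{-1,1\}$. Madarasi and Szeidemann [6] recently extended (i) to connected bipartite multigraphs. Their characterization excludes the weights in (ii) and (iii).

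To our knowledge, the only previous proof of all of Theorem 1 is that of [5]. It has three parts:

- Part (i) is proved by induction, removing leaves.
- Part (ii) rests on a case analysis of a local signing problem and a second induction on the sets of sums attainable in rooted trees [5, Lemmas 4 and 5].
- Part (iii) uses parity weightings, "branch profiles", a translation between profiles and loads [5, Lemmas 8–10], and a charging argument that reduces to (ii).

### What is new

We deduce all three parts from one statement about trees with vertex weights, Theorem 2 below. Two observations make its proof short.

1. In an exceptional tree, for any weighting, each vertex can pick an incident edge so that an edge picked twice has equal sums at its ends. This proves all the non-existence assertions at once (Section 3).
2. With a suitable orientation of $T$, the parity method works for all real weights and reduces to one identity, equation (2). The load, degree and matching conditions are read off from it (Section 4).

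Both inductions, the local signing analysis, and the profiles with their translation lemma are thereby eliminated. No outside result is used.

Several ingredients are borrowed. Prescribing the parities of the sums is a standard method [3, 4, 7]. The skeleton, and the idea of testing one or three of its edges, come from Madarasi's proof of (iii). Rule 1 in Section 3 is a vertex version of his charging rule. Preassigned vertex weights appear in [4], and are combined with parity for graphs of odd order in [6]. They also appear in total weight choosability, studied for trees in [2], where one asks for a proper weighting from every assignment of lists.

## 2. One statement for all weights

Fix a function $h:V\to\mathbb R$. A *signing* is a map $\eta:E\to\{-1,1\}$. It gives each vertex the *value*
$$s(v)=h(v)+\sum_{e\ni v}\eta(e).$$
A *conflict* is an edge whose ends have the same value. The pair $(T,h)$ is *bad* if every signing has a conflict.

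For a directed edge $vw$, write $\varepsilon(v,w)=1$ if it points from $v$ to $w$, and $\varepsilon(v,w)=-1$ otherwise. Thus $\varepsilon(w,v)=-\varepsilon(v,w)$.

A *certificate* is a spanning forest $F$ of $T$, together with an orientation of the edges outside $F$, such that every component of $F$ belongs to $\mathcal C$ and the *load*
$$\mu(v)=h(v)+\sum_{w:\ vw\in E\setminus E(F)}\varepsilon(v,w)$$
is constant on each component of $F$.

Finally, with $\triangle$ denoting symmetric difference, put
$$Z=\Bigl\{v\in V:\ \Bigl\lfloor \tfrac{h(v)-d(v)}2\Bigr\rfloor\text{ is odd}\Bigr\},\qquad P=X\mathbin\triangle Z .$$
When $|P|$ is odd, the *$P$-orientation* directs each edge $e$ toward the component of $T-e$ that contains an odd number of vertices of $P$.

**Theorem 2.** *The following are equivalent.*

*(A) The pair $(T,h)$ is bad.*

*(B) There is a certificate.*

*(C) Both $|P|$ and $|V\setminus P|$ are odd, and $J$, with the $P$-orientation of the remaining edges, is a certificate.*

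Clearly (C) implies (B). We prove that (B) implies (A) and that (A) implies (C).

## 3. Proof that (B) implies (A)

Take a certificate with forest $F$, and let $M$ be a perfect matching of the subgraph of $F$ induced by its vertices of degree $3$. Let $\eta$ be any signing. Each vertex $v$ picks one incident edge, using the first of these rules that applies.

1. If some edge $vw$ outside $F$ has $\eta(vw)\ne\varepsilon(v,w)$, pick such an edge.
2. If $d_F(v)=1$, pick the $F$-edge at $v$.
3. If the three $F$-edges at $v$ have the same sign, pick the one in $M$.
4. Otherwise, the $M$-edge at $v$ and some second $F$-edge at $v$ have opposite signs. Pick the third $F$-edge.

If $v$ picks an edge $e$ of $F$, then Rule 1 did not apply, so $s(v)$ is $\mu(v)$ plus the sum of the signs of the $F$-edges at $v$. By Rules 2–4,
$$s(v)=\begin{cases}\mu(v)+3\eta(e)&\text{if }e\in M,\\ \mu(v)+\eta(e)&\text{if }e\notin M.\end{cases}$$

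Since $|V|>|E|$, some edge $uv$ is picked by both of its ends. Its sign equals one of $\varepsilon(u,v)$ and $\varepsilon(v,u)$ if it lies outside $F$, and then Rule 1 cannot select it at both ends. So $uv$ lies in $F$. Hence $\mu(u)=\mu(v)$, and the displayed formula gives $s(u)=s(v)$. ∎

## 4. Proof that (A) implies (C)

For an edge $vw$, the *branch* $B(v,w)$ is the vertex set of the component of $T-vw$ that contains $w$. For fixed $v$, the branches $B(v,w)$ partition $V\setminus\{v\}$. We call a set even or odd according to its size.

### Step 1: Parity signings

Let $U\subseteq V$ be such that $P\mathbin\triangle U$ is even. Define
$$\eta_U(vw)=\begin{cases}1&\text{if }B(v,w)\cap(P\mathbin\triangle U)\text{ is odd},\\-1&\text{otherwise.}\end{cases}$$
This does not depend on the order of $v$ and $w$, because $P\mathbin\triangle U$ is even.

**Claim.** *Every conflict of $\eta_U$ has exactly one end in $U$.*

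Let $k(v)$ be the number of positive edges at $v$. Summing over the branches at $v$ gives $k(v)\equiv|(P\mathbin\triangle U)\setminus\{v\}|\pmod 2$. So $k(v)$ is odd exactly when $v\in P\mathbin\triangle U$. Since $s(v)=h(v)-d(v)+2k(v)$, the integer $\lfloor s(v)/2\rfloor$ is odd exactly when
$$v\in Z\mathbin\triangle P\mathbin\triangle U=X\mathbin\triangle U.$$
An edge with both ends or neither end in $U$ has exactly one end in $X\mathbin\triangle U$, so it is not a conflict. This proves the claim.

Now assume that $(T,h)$ is bad. If $P$ or $V\setminus P$ were even, then $\eta_\varnothing$ or $\eta_V$, respectively, would have no conflict. Hence both sets are odd, and $|V|$ is even. It follows that an edge $vw$ lies in $J$ exactly when $B(v,w)$ is odd. As $V\setminus\{v\}$ is odd, every vertex $v$ has odd degree in $J$.

Give all edges of $T$ the $P$-orientation. The signing $\eta_U$ is defined for every odd set $U$, and its definition becomes
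$$\eta_U(vw)=(-1)^{|B(v,w)\cap U|}\,\varepsilon(v,w).\tag{1}$$
Let $\mu$ be the load for $F=J$, and put
$$\delta(v)=\sum_{w:\ vw\in E(J)}\varepsilon(v,w).$$

### Step 2: The identity

Fix a vertex $v$, an odd set $S$ of neighbours of $v$ in $J$, and a sign $\sigma\in\{-1,1\}$. The set $U=\bigcup_{u\in S}B(v,u)$ is odd, and so is its complement. The *test signing* for $(v,S,\sigma)$ is $\eta_U$ if $\sigma=1$, and $\eta_{V\setminus U}$ if $\sigma=-1$. By the claim, its only possible conflicts are the edges $vu$ with $u\in S$.

Formula (1) gives the signs at the ends of these edges:

- At $v$, we have $\eta_U(vw)=-\varepsilon(v,w)$ for $w\in S$. For the other neighbours $w$, the branch $B(v,w)$ misses $U$, so $\eta_U(vw)=\varepsilon(v,w)$.
- At $u\in S$, each branch $B(u,w)$ with $w\ne v$ lies inside $U$. So $\eta_U(uw)=-\varepsilon(u,w)$ if $uw$ is in $J$, and $\eta_U(uw)=\varepsilon(u,w)$ if it is not.
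- Replacing $U$ by $V\setminus U$ reverses the signs of exactly the edges of $J$.

The values under the test signing are therefore
$$s(v)=\mu(v)+\sigma\Bigl(\delta(v)-2\sum_{w\in S}\varepsilon(v,w)\Bigr),\qquad
s(u)=\mu(u)-\sigma\bigl(\delta(u)+2\varepsilon(v,u)\bigr)\quad(u\in S).$$
Subtracting, we obtain
$$s(v)-s(u)=\mu(v)-\mu(u)+\sigma\Bigl(\delta(v)+\delta(u)-2\sum_{w\in S\setminus\{u\}}\varepsilon(v,w)\Bigr).\tag{2}$$
Because $(T,h)$ is bad, for every choice of $(v,S,\sigma)$ the right side of (2) vanishes for some $u\in S$.

### Step 3: Reading off the certificate

Take $S=\{u\}$ in (2), with both values of $\sigma$. This gives
$$\mu(u)=\mu(v)\quad\text{and}\quad\delta(u)=-\delta(v)\qquad\text{for every edge }uv\text{ of }J.\tag{3}$$
So $\mu$ and $|\delta|$ are constant on each component of $J$. Since $J$ has no isolated vertices, each component has a leaf, and there $|\delta|=1$. Hence $\delta(v)=\pm1$ for every $v$.

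Next, no vertex $v$ has three neighbours $w$ in $J$ with the same $\varepsilon(v,w)$. Otherwise, take them as $S$. By (3), the right side of (2) would be $\pm4$ for every $u\in S$.

Let $M$ be the set of edges $vw$ of $J$ with $\varepsilon(v,w)=-\delta(v)$. By (3), this condition is symmetric in $v$ and $w$. If $v$ lies on $m$ edges of $M$, then by the definition of $\delta(v)$ it lies on exactly $m+1$ other edges of $J$, all with $\varepsilon(v,w)=\delta(v)$. The previous paragraph gives $m\le1$.

Thus each vertex either has degree $1$ in $J$ and lies on no edge of $M$, or has degree $3$ in $J$ and lies on exactly one edge of $M$. So every component of $J$ belongs to $\mathcal C$. This proves (C) and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

Put $\gamma=(a+b)/(b-a)$ and $h(v)=\gamma d(v)$. A signing $\eta$ corresponds to the $\{a,b\}$-edge-weighting $e\mapsto\frac{b-a}2(\gamma+\eta(e))$, whose sum at $v$ is $\frac{b-a}2s(v)$. So $T$ has no proper $\{a,b\}$-edge-weighting exactly when $(T,h)$ is bad. Note that $\gamma=0$ exactly when $a+b=0$, and $\gamma=\pm1$ exactly when $ab=0$.

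**Part (iii).** By symmetry assume $a=0$. Then $h=d$, so $P=X$. When $|X|$ and $|Y|$ are odd, the $P$-orientation of the edges outside $J$ is the orientation of Section 1, and
$$\mu(v)=d(v)+\ell(v)-\bigl(d(v)-d_J(v)-\ell(v)\bigr)=\lambda(v).$$
So (iii) is the equivalence of (A) and (C).

**Parts (i) and (ii).** Here $\gamma\neq\pm1$. If $T\cong K_2$, or if $\gamma=0$ and $T\in\mathcal C$, then $F=T$ is a certificate, so $(T,h)$ is bad.

Conversely, suppose that $(T,h)$ is bad, and take a certificate with forest $F$. Contracting the components of $F$ gives a tree, so some component $H$ meets at most one edge outside $F$. If there is such an edge, call its end in $H$ *special*. If there is none, then $T=H$. A special vertex $v$ has load $\gamma(d_H(v)+1)\pm1$, and every other vertex $v$ of $H$ has load $\gamma d_H(v)$.

Suppose that $\gamma=0$. A special vertex would have load $\pm1$, while the other vertices of $H$ have load $0$. As $H$ has at least two vertices, there is no special vertex, and $T=H\in\mathcal C$.

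Suppose that $\gamma\ne0$. If $H\not\cong K_2$, then $H$ has at least two leaves and, by the matching condition, at least two vertices of degree $3$. Both $\gamma$ and $3\gamma$ then occur as loads on $H$, which is impossible. So $H\cong K_2$. A special vertex would give $\gamma=2\gamma\pm1$, contrary to $\gamma\ne\pm1$. Hence $T=H\cong K_2$. ∎

## 6. The algorithm

The proof also recovers the algorithmic result of [5], with one procedure in place of three.

**Corollary 3.** *Fix distinct real numbers $a,b$. Given a tree on $n$ vertices, one can find a proper $\{a,b\}$-edge-weighting, or determine that none exists, with $O(n)$ operations on integers of $O(\log n)$ bits.*

*Proof.* Let $h=\gamma d$ as above, and carry out the first applicable instruction.

1. If $P$ or $V\setminus P$ is even, output $\eta_\varnothing$ or $\eta_V$, respectively.
2. If an edge $vu$ of $J$ violates (3), output the test signing for $(v,\{u\},\sigma)$, with $\sigma$ chosen to make (2) nonzero.
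3. If a vertex $v$ has a set $S$ of three neighbours $w$ in $J$ with the same $\varepsilon(v,w)$, output the test signing for $(v,S,1)$.
4. Report that no proper weighting exists.

By the claim and (2), any signing that is output has no conflict, so it gives a proper weighting. If the last instruction is reached, Step 3 of Section 4 produces a certificate, so the report is correct. After rooting $T$, subtree counts give $J$, $\varepsilon$, $\mu$, $\delta$ and any single $\eta_U$ in $O(n)$ operations.

If $\gamma$ is rational, all numbers have a fixed denominator and numerators of $O(\log n)$ bits. If $\gamma$ is irrational, replace it by $n+1$. This does not change the conflicts of any signing. Indeed, $d(u)+d(v)\le n$ for every edge $uv$, so for either value of $\gamma$ the edge is a conflict exactly when its ends have equal degrees and equal sums of signs. ∎
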